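\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\operatorname{i}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm t}

\begin{document}

\title{Darboux Transformations of Infinite Rank and the\\
Decaying Solutions of SUSY Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vectorial binary Darboux transformation is extended to infinite rank,
and the extension is shown to be complete. Every solution of the
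Manin-Radul KdV, Mathieu KdV or SUSY sine-Gordon equation that decays
rapidly as $x\to+\infty$ is given by Fredholm superdeterminants built from
a unique solution of the linearized equation. Determinant formulae for
supersolitons and superkinks follow.
\end{abstract}

\section{Introduction}

The Manin-Radul KdV (MRKdV) system \cite{mr}, its reduction to the Mathieu
KdV equation \cite{mr,ma} and the supersymmetric (SUSY) sine-Gordon equation
are the basic integrable systems with nonextended supersymmetry. Their
explicit solutions come mostly from Hirota's method \cite{crg,dj} and from
Darboux transformations.

The latter were brought into the subject in \cite{liu}. In \cite{lm}, which
builds on \cite{lm1,lm2}, Liu and Ma\~nas gave a vectorial binary
transformation and a Crum transformation for the MRKdV system, and one-step
transformations for the two other equations. They iterated these with
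Pfaffians in \cite{lmpf}. Mixed iterations for the MRKdV hierarchy appear in
\cite{st}, and Li and Nimmo \cite{ln} admitted wave functions of both
parities in the binary transformation. A further elementary transformation
for the Mathieu equation is given in \cite{lx,xll}, and monic differential
intertwiners are described by super Wronskians in \cite{lsv}. From a given
seed, each of these constructions produces families with finitely many
parameters.

For the classical KdV equation, the finite determinants are special cases of
a Fredholm determinant that represents the general decaying solution. This
rests on Marchenko's equation \cite{mar}, the dressing method of Zakharov and
Shabat \cite{zs} and Dyson's formula \cite{dy}. P\"oppe \cite{po} developed
the determinant method for the KdV and sine-Gordon equations; see \cite{mal}
for a noncommutative version. Much less is available for Grassmann valued
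fields. The direct scattering problem of the SUSY sine-Gordon equation is
studied in \cite{kt}. In \cite{kz} the inverse problem of a different
fermionic KdV equation is solved over an algebra with one generator.

Here we carry the binary transformation of \cite{lm} to infinite rank and
prove that it then reaches \emph{all} solutions that decay rapidly as
$x\to+\infty$, for any finite number of Grassmann generators. To state the
two reduced cases, let $H_g$ be the operator on $L^2(0,\infty)$ with kernel
$g(x+\frac{s+r}2)$, and for an odd superfield $\beta$ put
\begin{equation}\label{tau}
\tau[\beta]:=\det\big(1+H_{D\beta}-\tfrac12H_{\beta_x}H_\beta\big).
\end{equation}
Then the decaying solutions of the Mathieu equation and of
$DD_t\Phi=\mu\sinh\Phi$ are, respectively,
\[
\alpha=2D^3\ln\tau[\beta],\quad 4\beta_t=\beta_{xxx};\qquad\qquad
\Phi=\ln\frac{\tau[DF]}{\tau[-DF]},\quad DD_tF=\mu F.
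\]
Here $\beta$ and $F$ run over the decaying solutions for which the
determinants are invertible, and each solution is obtained exactly once. To
our knowledge these formulae and their completeness are new. The analytic
scheme is the classical one of \cite{mar,zs,dy}. What has to be added is its
superfield form and the proof that both reductions are \emph{linear}
conditions on the data.

The paper is arranged as follows. In \S2 we treat the MRKdV system: first
the finite transformation, then the completeness theorem and the initial
value problem, and finally the relation between finite and infinite rank. In
\S3 we extend the reduction of \cite{lmpf} to wave functions of both
parities on any seed, prove the two statements above, and compute
supersolitons and superkinks.

\section{Transformations of the Manin-Radul KdV Equation}

Let $\Lambda=\mathbb C\oplus\Lambda_+$ be a finite dimensional
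supercommutative algebra in which $\Lambda_+$ is a nilpotent ideal, for
instance a Grassmann algebra. A superfield is a smooth function of
$x\in\mathbb R$ and of $t$ in an open interval, with values in
$\Lambda[\vartheta]$, where $\vartheta$ is odd. Its body $a^\circ$ is
obtained by setting $\vartheta$ and $\Lambda_+$ to zero. A bar changes the
sign of the odd part, entry by entry for matrices. Thus
$D=\partial_\vartheta+\vartheta\partial$, with $\partial=\partial_x$,
satisfies $D(ab)=(Da)b+\bar aDb$. The order of an operator is its degree in
$D$.

The MRKdV system for an odd $\alpha$ and an even $u$ is
\begin{equation}\label{mr}
4\alpha_t=(\alpha_{xx}+3\alpha D\alpha+6\alpha u)_x,\qquad
4u_t=(u_{xx}+3u^2+3\alpha Du)_x.
\end{equation}
With $U:=\alpha D+u$, put
\[
L:=\partial^2+U,\qquad
M:=(L^{3/2})_+=\partial^3+\tfrac32U\partial+\tfrac34U_x.
\]
The operator $4[M,L]=(U_{xx}+3U^2)_x$ has order at most one, and \eqref{mr}
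is the equation $L_t=[M,L]$ of \cite{mr}. If $L'$ has the same form as $L$,
then
\begin{equation}\label{lead}
P=pD^n+\text{lower terms}\quad\Longrightarrow\quad
L'P-PL=2p_xD^{n+2}+\text{lower terms}.
\end{equation}

\subsection{Graded Vectorial Binary Transformations}

Fix parities $p_1,\dots,p_N$. Let $\xi$ be a row whose $j$-th entry has
parity $p_j$, and $\eta$ a column whose $i$-th entry has parity $p_i+1$. Let
$\Omega,\ell,m$ be even supermatrices of this format, with $\ell,m$ constant
and $\Omega$ invertible. For an even differential operator $P$, division by
$D$ gives a unique decomposition
\[
\eta\circ P=P^\dagger\eta+D\circ Q_P,
\]
where $P^\dagger\eta$ is a column of functions and $Q_P$ a column of
differential operators. In particular,
\[
L^\dagger\eta=\eta_{xx}+D(\alpha\eta)+u\eta,\qquad
Q_L=D\circ(\eta\partial-\eta_x)-\alpha\eta.
\]
We say that $(\xi,\eta,\Omega)$ are transformation data for a solution of
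\eqref{mr} if
\begin{equation}\label{data}
\begin{gathered}
L\xi=\xi\ell,\qquad \xi_t=M\xi,\qquad
L^\dagger\eta=\bar m\eta,\qquad \eta_t=-M^\dagger\eta,\\
D\Omega=\eta\xi,\qquad \Omega_t=Q_M\xi,\qquad \Omega\ell-m\Omega=Q_L\xi.
\end{gathered}
\end{equation}
The next transformation is that of \cite{lm} when all $p_j=0$, and that of
\cite{ln} when $\ell$ and $m$ are diagonal. We need it for general $\ell,m$,
so we include a proof.

\begin{pro}\label{p:bin}
Put $\hat\xi:=\xi\Omega^{-1}$. Then
\[
\hat\alpha=\alpha-2D^3\ln\sdet\Omega,\qquad
\hat u=u+2(\hat\xi D\eta)_x+(\alpha+\hat\alpha)D\ln\sdet\Omega
\]
solve \eqref{mr}. For any function $\psi$ and column $\omega$ with
$D\omega=\eta\psi$,
\begin{equation}\label{wave}
\hat L(\psi-\hat\xi\omega)=L\psi-\hat\xi(Q_L\psi+m\omega).
\end{equation}
\end{pro}

\begin{proof}
We use formal pseudodifferential operators and the identity
$D^{-1}(DZ)D^{-1}=ZD^{-1}-D^{-1}\bar Z$. It shows that
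$T:=1-\hat\xi D^{-1}\eta$ has inverse $1+\xi D^{-1}\bar\Omega^{-1}\eta$. Let
$T'$ be built from a second triple with $D\Omega'=\eta'\xi'$, and let $P$ be
a differential operator with $P\xi=\xi'\ell$ and
$\eta'\circ P=\bar m\eta+D\circ Q$. Then
$T'P=P-\hat\xi'Q-\hat\xi'D^{-1}\bar m\eta$, and the same identity gives
\[
(T'PT^{-1})_-=\hat\xi'(\Omega'\ell-m\Omega-Q\xi)D^{-1}\bar\Omega^{-1}\eta.
\]
Taking $P=L$ and $T'=T$, we see that $\hat L:=TLT^{-1}$ is differential. Next
take $P=1+\eps M$ and $T'=T+\eps T_t$, with $\eps$ even, $\eps^2=0$, and with
$\ell,m$ replaced by $1$. We find that $T_tT^{-1}+TMT^{-1}$ is differential,
so it equals $(\hat L^{3/2})_+$. Hence $\hat L$ obeys the Lax equation.

Write $T=1+aD^{-1}+bD^{-2}+\cdots$, with $a=-\hat\xi\bar\eta$ and
$b=-\hat\xi D\eta$. Then $\hat LT=TL$ gives $\hat\alpha=\alpha-2a_x$ and
$\hat u=u-2b_x+(\alpha+\hat\alpha)a$. For a new odd constant $\epsilon$ we
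have $\epsilon D\ln\sdet\Omega=\str(\Omega^{-1}\epsilon\eta\xi)=\epsilon a$.
This proves the formulae for the fields.

Finally, write $\hat L\circ\hat\xi=(\hat L\hat\xi)+P_1D$. The differential
part of $\hat LT=TL$ reads $\hat L-P_1\circ\eta=L-\hat\xi Q_L$, so that
\[
\hat L(\psi-\hat\xi\omega)=(L-\hat\xi Q_L)\psi-(\hat L\hat\xi)\omega.
\]
The choice $(\psi,\omega)=(\xi,\Omega)$ gives $\hat L\hat\xi=\hat\xi m$, and
\eqref{wave} follows.
\end{proof}

If all $p_j=0$, then $b+Da=(D\hat\xi)\eta$ has zero body. Therefore
\emph{transformations with even wave functions never change the body of
$u+D\alpha$}, and they cannot be complete.

\subsection{Fredholm Superdeterminant Representation of Decaying Solutions}

Let $\cS$ be the space of superfields all of whose derivatives, including the
zeroth, are $O(x^{-n})$ for every $n$ as $x\to+\infty$. Nothing is required
as $x\to-\infty$. Let $\cK$ be the space of superfields depending also on
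$r\ge0$ whose derivatives are all $O((x+r)^{-n})$ as $x+r\to+\infty$ with $x$
bounded below. All estimates are locally uniform in $t$. In this subsection
and the next, differential operators have coefficients in $\Lambda+\cS$.

For a row $k=(A,B)$ with entries in $\cK$ define
\[
(I_kg)(x):=\int_0^\infty\big(A(r)\,g(x+r)+B(r)\,(Dg)(x+r)\big)\,dr.
\]
Integration by parts gives
\begin{equation}\label{rules}
\begin{gathered}
D\circ I_k=I_{\nabla k}-\bar B(0),\qquad I_k\circ D=I_{(-B_r,A)}-B(0),\\
\nabla k:=(DA-\bar B_r,\;DB+\bar A),\qquad \nabla^2=\partial_x-\partial_r.
\end{gathered}
\end{equation}
An operator $P+I_k$ determines its differential part $P$ and its kernel $k$.
We call $k$ even if $A$ is even and $B$ is odd. For such a row,
\begin{equation}\label{LI}
\begin{gathered}
LI_k-I_k\partial^2=-2B(0)_xD-2A(0)_x+\alpha B(0)+I_{\cL k},\\
\cL k:=k_{xx}-2k_{xr}+\alpha\nabla k+uk.
\end{gathered}
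\end{equation}
Thus $G:=1+I_k$ satisfies $LG=G\partial^2$ if and only if $\cL k=0$ and
\begin{equation}\label{pot}
\alpha=2B(0)_x,\qquad u=2A(0)_x-\alpha B(0).
\end{equation}
The differential part of $PG$ is $P$ plus terms of lower order with
coefficients in $\cS$. We can therefore \emph{divide by $G$}: every operator
$P'+I_{e'}$ is $PG+I_e$ for unique $P$ and $e$.

\begin{lem}\label{l:goursat}
Let $\alpha,u\in\cS$. For each even row $k^0$ with entries in $\cS$ there is
a unique even row $k$ with entries in $\cK$ such that $\cL k=0$ and
$k(0)=k^0$.
\end{lem}

\begin{proof}
Write $A=A_0+\vartheta A_1$, $B=B_0+\vartheta B_1$, $v=(D\alpha)^\circ$ and
$\Box=\partial_x^2-2\partial_x\partial_r$. Up to terms with coefficients in
$\Lambda_+\cS$, the components of $\cL k$ are
\[
(\Box+u^\circ)A_0,\quad(\Box+u^\circ)B_0,\quad
(\Box+u^\circ+v)A_1+vB_{0,r},\quad(\Box+u^\circ+v)B_1+vA_0.
\]
In a basis of $\Lambda$ adapted to the powers of $\Lambda_+$ we obtain a
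finite triangular system of scalar problems $\Box X+qX=g$. Here $q\in\cS$,
and $g$ is a combination, with coefficients in $\cS$, of earlier unknowns and
their derivatives. In the variables $y=x+r/2$ and $z=r/2$ we have
$\Box=-\partial_y\partial_z$, so each problem is
\begin{equation}\label{goursat}
X(y,z)=X(y,0)-\int_y^\infty\!\!\int_0^z(qX-g)\,dz'\,dy'.
\end{equation}
Put
\[
\sigma(x):=\int_x^\infty\frac{x'-x}{(1+x'^2)^2}\,dx',\qquad
W:=e^{c(\sigma(x)-\sigma(y))}\ge1,\qquad c>0.
\]
Since $\sigma$ is convex and decreasing, $-W_{yz}\ge c\sigma''(x)W$, and
therefore
\[
\int_y^\infty\!\!\int_0^z\sigma''W\,dz'\,dy'\le W/c.
\]
On $x\ge x_0$ choose $c$ so that $|q|\le c\sigma''/2$. There $W$ is bounded,
and the integral operator in \eqref{goursat} has norm at most $1/2$ for each
of the norms $\sup(1+y-x_0)^n|X|/W$. This gives a unique solution, which
decays rapidly. Its derivatives in $y$ and $t$ obey equations of the same
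form, and those in $z$ follow from $X_z=-\int_y^\infty(qX-g)\,dy'$. Hence
$X\in\cK$.
\end{proof}

By \emph{linear data} we mean a pair $f,\beta\in\cS$, with $f$ even and
$\beta$ odd. We identify it with the row $h(r):=(f,\beta)(x+r/2)$. Let $\bH$
be the operator on the half line whose kernel $\bH(s,r)$ has the rows
$h(s+r)$ and $\nabla h(s+r)$:
\begin{equation}\label{H}
\bH=\begin{pmatrix}H_f&H_\beta\\ H_{Df+\beta_x/2}&H_{f+D\beta}\end{pmatrix}.
\end{equation}
The kernel is smooth and rapidly decreasing, so $\bH$ is of trace class. Thus
$\sdet(1+\bH)$ is defined by the usual block formula, with Fredholm
determinants. The data are \emph{regular} if $1+\bH$ is invertible for all
$x,t$. This is a condition on the body alone:
\begin{equation}\label{reg}
\det(1+H_{f^\circ})\neq0,\qquad\det(1+H_{(f+D\beta)^\circ})\neq0.
\end{equation}
For regular data the Marchenko equation
\begin{equation}\label{mar}
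k(1+\bH)=-h,\qquad (k\bH)(r):=\int_0^\infty k(s)\bH(s,r)\,ds,
\end{equation}
has a unique solution, which is even. Its $L^2$ norm and those of its
derivatives in $x,t$ decay rapidly, so $k=-h-k\bH$ has entries in $\cK$.

\begin{lem}\label{l:volterra}
For any even row $k$ with entries in $\cK$, the operator $G=1+I_k$ is a
bijection of $\cS$, and $h\mapsto(h+k\bH)(0)$ is a bijection of the space of
linear data.
\end{lem}

\begin{proof}
Modulo $\Lambda_+$ we have $A=A^\circ$ and $B=\vartheta(DB)^\circ$. Expand as
in Lemma~\ref{l:goursat}, taking the components without $\vartheta$ first.
Both problems become triangular systems of scalar Volterra equations
$X(x)+\int_x^\infty Z(x,y)X(y)\,dy=g(x)$ with $g\in\cS$. For $x\ge x_0$ we
have $|Z(x,y)|\le\nu(y)$ with $\nu$ integrable. The $n$-th term of the
Neumann series is then at most
$\sup_{y\ge x}|g(y)|\,(\int_x^\infty\nu)^n/n!$. The derivatives of $X$ obey
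equations of the same form, so $X\in\cS$.
\end{proof}

Following \cite{zs}, we also let $h$ act over the whole line. For $g$ of
compact support, let $\Gamma g$ be given by the formula for $I_hg$, with $r$
running over $\mathbb R$. The rules \eqref{rules} hold for $\Gamma$ without
boundary terms. In particular $\partial\Gamma=-\Gamma\partial$, and this
operator has kernel $h_x/2$.

For a sum $R$ of differential and integral operators of these kinds, let
$[R]$ be its kernel restricted to $r>0$. Then $[DR]=\nabla[R]$ and
$[R\partial]=-[R]_r$. The condition $[R]=0$ says that $Rg$ vanishes to the
left of the support of $g$. It is preserved by composition with differential
operators on either side. Since $[I_e(1+\Gamma)]=e(1+\bH)$, equation
\eqref{mar} reads $[G(1+\Gamma)]=0$, and for regular data
\begin{equation}\label{uniq}
[I_e(1+\Gamma)]=0\quad\Longrightarrow\quad e=0.
\end{equation}

In the next statement $t$ is only a parameter.

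\begin{pro}\label{p:static}
Equations \eqref{mar} and \eqref{pot} define a bijection from the regular
data onto the pairs $\alpha,u\in\cS$ with $\alpha$ odd and $u$ even.
Moreover,
\[
LG=G\partial^2,\qquad B(0)=-D\ln\sdet(1+\bH).
\]
\end{pro}

\begin{proof}
Let $h$ be regular. By \eqref{pot} we have $LG-G\partial^2=I_{\cL k}$, so
\[
I_{\cL k}(1+\Gamma)=LG(1+\Gamma)-G(1+\Gamma)\partial^2.
\]
Then \eqref{uniq} gives $\cL k=0$.

Conversely, let $\alpha,u$ be given. Equation \eqref{pot} determines $k(0)$,
and Lemma~\ref{l:goursat} determines $k$. By Lemma~\ref{l:volterra} there is
a unique $h$ for which \eqref{mar} holds at $r=0$. This proves injectivity.
The row $e:=[G(1+\Gamma)]$ satisfies $e(0)=0$. It also satisfies $\cL e=0$,
because $LG(1+\Gamma)=G(1+\Gamma)\partial^2$. By Lemma~\ref{l:goursat},
$e=0$, so \eqref{mar} holds for all $r\ge0$.

It remains to prove the determinant formula and the regularity of $h$. Since
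$D\circ G=D+B(0)+I_{\nabla k}$, equation \eqref{mar} implies
\begin{equation}\label{mar2}
(\nabla k)(1+\bH)=-\nabla h-B(0)h.
\end{equation}
Where $1+\bH$ is invertible, put $\bK:=(1+\bH)^{-1}-1$. By \eqref{mar} and
\eqref{mar2}, the rows of $\bK(0,r)$ are $k$ and $\nabla k-B(0)k$. Now
$\bH_x=\bH_s+\bH_r$ and $\bK\bH=\bH\bK=-\bK-\bH$. By cyclicity of the
supertrace,
\begin{align*}
\partial\ln\sdet(1+\bH)&=\Str\big(\bH_s(1+\bK)+(1+\bK)\bH_r\big)\\
&=-\int_0^\infty\frac{d}{dr}\str\bK(r,r)\,dr=\str\bK(0,0)=-DB(0).
\end{align*}
The same computation applies to a scalar Hankel operator. Using the bodies of
the first component of \eqref{mar} and the second component of \eqref{mar2},
it gives
\[
\partial\ln\det(1+H_{f^\circ})=A(0)^\circ,\qquad
\partial\ln\det(1+H_{(f+D\beta)^\circ})=(A+DB)(0)^\circ
\]
wherever the respective determinant is nonzero. Both determinants tend to $1$
at $+\infty$, and the right-hand sides are continuous on $\mathbb R$. Hence
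neither determinant has a largest zero, and $h$ is regular. The formula for
$B(0)$ follows because $D$ is injective on $\cS$.
\end{proof}

Note that $L=G\partial^2G^{-1}$ is injective on $\cS$. All the evolution
equations will be derived from the following lemma.

\begin{lem}\label{l:inter}
Let $h,h'$ be regular, and let $P_0$ be an even differential operator with
constant coefficients such that $P_0\Gamma=\Gamma'P_0$. Then there is a
unique differential operator $P$ with $PG=G'P_0$. It satisfies $L'P=PL$, and
$P-P_0$ has coefficients in $\cS$ and lower order than $P_0$.
\end{lem}

\begin{proof}
Divide by $G$ to write $G'P_0=PG+I_e$. Then
\[
I_e(1+\Gamma)=G'(1+\Gamma')P_0-PG(1+\Gamma),
\]
so $e=0$ by \eqref{uniq}. It follows that $(L'P-PL)G=0$, and hence $L'P=PL$.
\end{proof}

We can now prove completeness.

\begin{thm}\label{t:mr}
The solutions $\alpha,u\in\cS$ of the MRKdV system \eqref{mr} are in
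one-to-one correspondence with the regular solutions $f,\beta\in\cS$ of
\begin{equation}\label{airy}
4f_t=f_{xxx},\qquad4\beta_t=\beta_{xxx}.
\end{equation}
With $(A,B)=-h(1+\bH)^{-1}$, the correspondence is
\[
\alpha=-2D^3\ln\sdet(1+\bH),\qquad u=2A(0)_x+\alpha D\ln\sdet(1+\bH).
\]
For these solutions $G_t=MG-G\partial^3$.
\end{thm}

\begin{proof}
Let $h$ be regular, with any dependence on $t$. Adjoin to $\Lambda$ an even
$\eps$ with $\eps^2=0$. The data $h'=h+\eps h_{xxx}/4$ are regular and have
$\Gamma'=\Gamma+2\eps\partial^3\Gamma$. Thus Lemma~\ref{l:inter} applies with
$P_0=1+\eps\partial^3$. It gives $P=1+\eps M'$ and $L'=L+\eps[M',L]$.

Now $M'-M$ has coefficients in $\cS$, and $[M'-M,L]$ has order at most one.
By \eqref{lead}, $M'=M$. So $h+\eps h_{xxx}/4$ corresponds to $L+\eps[M,L]$.
Differentiating \eqref{mar} and \eqref{pot} in $t$ shows that $h+\eps h_t$
corresponds to $L+\eps L_t$. By Proposition~\ref{p:static} over
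$\Lambda[\eps]$, we have $4h_t=h_{xxx}$ if and only if $L_t=[M,L]$. In that
case $G'=G+\eps G_t$, and $PG=G'P_0$ is the last assertion.
\end{proof}

The same proof, with $\partial^{2n+1}$ in place of $\partial^3$, turns the
flow $L_t=[(L^{n+1/2})_+,L]$ into $4^nh_t=\partial^{2n+1}h$.

\begin{cor}
If a solution of \eqref{mr} is of Schwartz class on the whole line, locally
uniformly in $t$, then its linear data are $O(e^{C|x|})$, locally uniformly
in $t$. They are the only solution of \eqref{airy} with such a bound and with
their initial values.
\end{cor}

\begin{proof}
In the proof of Lemma~\ref{l:goursat}, $c$ can now be chosen independently of
$x_0$. The boundary values and their derivatives are bounded, and by
induction each source is $O(\sigma''W)$. Since also $W_y\le0$, every
derivative of $k$ in $x,r$ is $O(W)$ on the whole line.

In \eqref{mar} at $r=0$, integrate by parts the terms containing $f_x$ or
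$\beta_x$. The boundary terms multiply the components of $(f,\beta)$ by a
bounded nilpotent matrix. Hence $n(x):=|f(x)|+|\beta(x)|$ satisfies
\[
n(x)\le C+C\int_x^\infty e^{c(\sigma(x)-\sigma(y))}n(y)\,dy.
\]
Gronwall's inequality for $e^{-c\sigma}n$, together with $\sigma=O(1+|x|)$,
gives the bound. Finally, solutions of $4X_t=X_{xxx}$ that are
$O(\exp(C|x|^{3/2}))$ are determined by their initial values
\cite[Ch.~II]{gs}.
\end{proof}

Such a solution is therefore recovered from its initial value by linear steps
alone: Lemmas \ref{l:goursat} and \ref{l:volterra}, then \eqref{airy}, then
\eqref{mar}. No assumption on the spectrum of $L$ is needed.

\subsection{Darboux Transformations as Translations of the Data}

Classically, a binary Darboux transformation adds a term of finite rank to
the Marchenko kernel; see for example \cite{av}. The same is true here. Let
$\kappa$ be a constant even supermatrix whose body has its spectrum in the
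open right half plane. Put
\[
\xi_0:=a\,e^{-\kappa x-\kappa^3t},\qquad
\eta_0:=e^{-\bar\kappa x-\bar\kappa^3t}\,b,\qquad
\rho(r):=(D\eta_0,\bar\eta_0)(x+r).
\]
Here $a$ is a row and $b$ a column over $\Lambda[\vartheta]$, with the
parities of $\xi$ and $\eta$. Then $\nabla\rho=0$, $\rho_r=-\kappa\rho$ and
$\rho_t=-\kappa^3\rho$. The row $h_1:=\xi_0\rho$ gives linear data solving
\eqref{airy}.

\begin{pro}\label{p:trans}
Let $h$ be the data of a solution $\alpha,u\in\cS$, and put
$w=(w_1,w_2):=\rho(1+\bH)^{-1}$. Then
\[
\xi:=G\xi_0,\qquad\eta:=-\bar w_2(0),\qquad\Omega:=1+I_w\xi_0
\]
satisfy \eqref{data} with $\ell=m=\kappa^2$. The data $h+h_1$ are regular if
and only if $\Omega$ is invertible, and they then correspond to the solution
$\hat\alpha,\hat u$ of Proposition~\ref{p:bin}.
\end{pro}

\begin{proof}
We have $[I_w(1+\Gamma)]=\rho$ and
$\Gamma_t=\partial^3\Gamma-\Gamma\partial^3$. Let $R$ be one of the three
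operators on the left below. Then $[R(1+\Gamma)]$ is, respectively,
$\nabla\rho$, $\rho_{rr}-\kappa^2\rho$ or $\rho_t-\rho_{rrr}$, and these all
vanish. Division by $G$ and \eqref{uniq} give differential operators $Q,Q'$
with
\[
D\circ I_w=\eta G,\qquad I_w\partial^2-\kappa^2I_w=QG,\qquad
I_{w_t}+I_w\partial^3=Q'G.
\]
Composing the last two identities with $D$, we get
$\eta\circ L=\bar\kappa^2\eta+D\circ Q$ and $\eta\circ M=-\eta_t+D\circ Q'$.
Applying all three to $\xi_0$, we get the equations for $\Omega$. Those for
$\xi$ follow from $LG=G\partial^2$ and $G_t=MG-G\partial^3$.

Let $\Xi(s)$ have the rows $\xi_0(x+s)$ and $D\xi_0(x+s)$. Then
$\bH_1(s,r)=\Xi(s)\rho(r)$, so that
\[
1+\bH+\bH_1=(1+\Xi w)(1+\bH),\qquad\int_0^\infty w(s)\Xi(s)\,ds=\Omega-1.
\]
This proves the claim on regularity. Substitution shows that $k-\hat\xi w$
solves \eqref{mar} for $h+h_1$, so the new dressing operator is
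$\hat G=G-\hat\xi I_w$. Taking $\psi=Gg$ and $\omega=I_wg$ in \eqref{wave}
gives $\hat L\hat G=\hat G\partial^2$. By \eqref{pot}, $\hat L$ is the
operator corresponding to $h+h_1$.
\end{proof}

For these transformations, the permutability theorem of \cite{lm} becomes the
commutativity of addition. By Theorem~\ref{t:mr}, \emph{any} two solutions in
$\cS$ differ by a translation of the data, in general of infinite rank. They
are still related by $\hat\alpha=\alpha-2D^3\ln\sdet\Omega$, now with
$\Omega=(1+\hat\bH)(1+\bH)^{-1}$.

\section{Transformations of the Mathieu KdV and SUSY Sine-Gordon Equations}

\subsection{The Mathieu KdV Equation}

For $u=0$ the system \eqref{mr} becomes
\begin{equation}\label{mathieu}
4\alpha_t=(\alpha_{xx}+3\alpha D\alpha)_x.
\end{equation}
The Pfaffian transformations of \cite{lmpf} use even wave functions. By the
remark after Proposition~\ref{p:bin}, they leave the KdV field
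$(D\alpha)^\circ$ unchanged. We first remove this restriction, for an
arbitrary seed.

\begin{pro}\label{p:red}
Let $\alpha$ solve \eqref{mathieu}, and let $L\xi=\xi\ell$, $\xi_t=M\xi$. Put
$\eta_i:=D\xi_i$ and $m_{ij}:=(-1)^{p_j(p_i+1)}\ell_{ji}$. Suppose that
$\Omega$ is invertible, satisfies the second line of \eqref{data}, and
\begin{equation}\label{sym}
\Omega_{ij}+(-1)^{p_ip_j}\Omega_{ji}=\xi_i\xi_j.
\end{equation}
Then $\hat\alpha=\alpha-2D^3\ln\sdet\Omega$ solves \eqref{mathieu}.
\end{pro}

\begin{proof}
Let $\tp$ denote the plain transpose, so that $L\xi^\tp=m\xi^\tp$. For $u=0$
we have
\[
M^\dagger\eta=-\eta_{xxx}-\tfrac32D(\alpha\eta)_x+\tfrac34D(\alpha_x\eta),
\]
and so $L^\dagger D=DL$ and $M^\dagger D=-DM$. Hence all of \eqref{data}
holds. Since $Q_L1=-L\xi^\tp$, equation \eqref{wave} with $\psi=1$ and
$\omega=\xi^\tp$ gives $\hat L(1-c)=0$, where $c:=\xi v$ and
$v:=\Omega^{-1}\xi^\tp$.

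Multiply \eqref{sym} by $\bar v_i$ on the left and by $v_j$ on the right, and
sum over $i,j$. We have $\sum_i\bar v_i\xi_i=c$ and
$(-1)^{p_ip_j}\bar v_i\Omega_{ji}=\Omega_{ji}v_i$, so the result is $2c=c^2$.
Thus $1-c=\pm1$, and $\hat u=\hat L1=0$.
\end{proof}

For a single odd wave function, $Q_L\xi=-(L\xi)\xi=0$ and \eqref{sym} is
empty. Then $\hat\alpha=\alpha+2D^3\ln\Omega$, with no counterpart of the
constraint $J=0$ imposed in \cite{lm}.

For decaying fields the reduction is a linear condition.

\begin{lem}\label{l:red}
In Proposition~\ref{p:static}, $u=0$ if and only if $f=0$. In that case
$G1=1$.
\end{lem}

\begin{proof}
Write $g\langle r\rangle:=g(x+r/2)$ and put $\phi:=\int_x^\infty f$. Define
\begin{align*}
Y(r)&:=\int_0^\infty B(s)\beta\langle s+r\rangle\,ds,\\
Z(r)&:=\phi\langle r\rangle+\int_0^\infty
\big(A(s)\phi\langle s+r\rangle+B(s)D\phi\langle s+r\rangle\big)\,ds.
\end{align*}
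The first component of \eqref{mar} is $A-2Z_r+Y_r=0$, so
$Y(r)=\int_r^\infty A+2Z(r)$. The second component is
\[
B(r)+\beta\langle r\rangle+\int_0^\infty\big(A(s)\beta\langle s+r\rangle
+B(s)(f+D\beta)\langle s+r\rangle\big)\,ds=0.
\]
Multiply it on the left by $B(r)$ and integrate. The first and last terms
drop out because $B$ is odd, which leaves $Y(0)+\int_0^\infty AY=0$. Insert
the expression for $Y$ and use $G1=1+\int_0^\infty A$. The result is
\begin{equation}\label{key}
(G1)^2-1=-4\Big(Z(0)+\int_0^\infty AZ\,dr\Big)=-4(1+I_{\tilde k})\phi.
\end{equation}
Here $\tilde k(r)=2(2A+A*A,\,B+A*B)(2r)$, where $*$ is convolution on the
half line. This is an even row with entries in $\cK$.

If $f=0$, then $(G1)^2=1$. Since $G1\to1$ at $+\infty$, we get $G1=1$ and
$u=LG1=G\partial^21=0$. If $u=0$, then $G1-1\in\cS$ is annihilated by $L$, so
$G1=1$. By \eqref{key} and Lemma~\ref{l:volterra}, $\phi=0$, and hence $f=0$.
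\end{proof}

For $f=0$ the upper left block of $1+\bH$ is the identity, so
$\sdet(1+\bH)=1/\tau[\beta]$ with $\tau$ as in \eqref{tau}. Combining
Theorem~\ref{t:mr} with Lemma~\ref{l:red}, we have proved the following.

\begin{thm}\label{t:mathieu}
The formula $\alpha=2D^3\ln\tau[\beta]$ is a bijection from the odd solutions
$\beta\in\cS$ of $4\beta_t=\beta_{xxx}$ for which $\tau[\beta]^\circ$ has no
zeros onto the solutions $\alpha\in\cS$ of the Mathieu KdV equation
\eqref{mathieu}.
\end{thm}

\subsection{The SUSY Sine-Gordon Equation}

Adjoin a second odd variable $\vartheta_t$ to $\Lambda$, and put
$D_t:=\partial_{\vartheta_t}+\vartheta_t\partial_t$. For $\mu\in\mathbb C$ we
consider
\begin{equation}\label{sg}
DD_t\Phi=\mu\sinh\Phi.
\end{equation}
The substitution $\Phi=\I\varphi$ gives $DD_t\varphi=\mu\sin\varphi$. For
$\mu=4\I$, the field $\I\pi/4+\Phi/2$ solves the equation in the form used in
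\cite{lm}.

\begin{thm}\label{t:sg}
The formula
\[
\Phi=\ln\frac{\tau[DF]}{\tau[-DF]},
\]
with the branch that vanishes at $+\infty$, is a bijection from the even
solutions $F\in\cS$ of $DD_tF=\mu F$ for which $\tau[\pm DF]^\circ$ have no
zeros onto the even solutions $\Phi\in\cS$ of \eqref{sg}.
\end{thm}

\begin{proof}
As in \cite{wsk,ik,lm}, we pass through a pair of KdV Lax operators.

\emph{Step 1: the Miura map.} Let $L=\partial^2+\alpha D$ and
$L'=\partial^2+\alpha'D$, with $\alpha,\alpha'\in\cS$. Suppose that $L'P=PL$,
where $P=\partial+pD$ and $p\in\Lambda+\cS$ is odd. Put
$v:=(\alpha+\alpha')/2$. The coefficients of $D^3$, $D^2$ and $D$ give
\[
\alpha-\alpha'=2p_x,\qquad pv=0,\qquad(v+pDp)_x=D(pv).
\]
Since $v+pDp\in\cS$, it vanishes, and so
\begin{equation}\label{miura}
\alpha=p_x-pDp.
\end{equation}

\emph{Step 2: the bijection without the time evolution.} Put $\beta:=DF$ and
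$b(\beta):=D\ln\tau[\beta]$, which is $B(0)$ for the data $(0,\beta)$. Then
\[
D\Phi=\gamma(\beta):=b(\beta)-b(-\beta).
\]
Let $G_\pm$ belong to the data $(0,\pm\beta)$. Lemma~\ref{l:inter} applies
with $P_0=\partial$, and $P1=0$ because $G_\pm1=1$. Comparing the
coefficients of $D$, we find
\begin{equation}\label{GG}
(\partial+\gamma D)G_+=G_-\partial.
\end{equation}
By \eqref{miura}, $\alpha_+=\gamma_x-\gamma D\gamma$. So $\Phi$ determines
$\alpha_+$, and therefore $F$.

Conversely, let an even $\Phi\in\cS$ be given. Put $\gamma=D\Phi$,
$T_\pm=\partial\pm\gamma D$ and
\[
L_\pm:=T_\mp T_\pm=\partial^2+(\pm\gamma_x-\gamma D\gamma)D.
\]
Let $G_\pm,\Gamma_\pm$ belong to $L_\pm$. The operator
$R:=T_+G_+-G_-\partial$ satisfies $L_-R=R\partial^2$. It has the form
$P+I_e$, where $P$ has coefficients in $\cS$. By \eqref{LI} and \eqref{lead},
$P=0$. Then \eqref{LI} gives $e(0)=0$ and $\cL e=0$, so $e=0$. Thus
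\eqref{GG} holds, and
\[
[G_-(1-\Gamma_+)\partial]=[T_+G_+(1+\Gamma_+)]=0.
\]
The kernel $[G_-(1-\Gamma_+)]$ is therefore independent of $r$. It decays, so
it vanishes. By Lemma~\ref{l:volterra}, $\Gamma_-=-\Gamma_+$. By
Lemma~\ref{l:red}, the data of $L_\pm$ are $(0,\pm DF)$ for some even
$F\in\cS$. Both are regular, and the coefficient of $D$ in \eqref{GG} gives
$D\Phi=\gamma(DF)$.

\emph{Step 3: a variation of the data.} Adjoin an odd constant $\epsilon$. We
claim that
\begin{equation}\label{var}
\gamma(\beta+\epsilon F)=D\Phi+\epsilon\sinh\Phi.
\end{equation}
Let $\Gamma$ and $\Gamma'$ belong to $(0,\beta)$ and $(0,-\beta-\epsilon F)$.
The kernels of $D\Gamma$ and $\Gamma D$ are $(\beta_x/2,F_x)$ and
$(-\beta_x/2,0)$, evaluated at $x+r/2$. It follows that
$P_0\Gamma=\Gamma'P_0$ for $P_0=\partial+\frac12\epsilon D$. As in Step 2,
Lemma~\ref{l:inter} gives $P=\partial+pD$, now with
\[
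p=\tfrac12\epsilon+b(\beta)-b(-\beta-\epsilon F)=:\gamma+\epsilon y,\qquad
y-\tfrac12\in\cS.
\]
Both $p$ and $\gamma$ satisfy \eqref{miura} with $\alpha=\alpha_+$.
Subtracting, we get $y_x-\gamma Dy=\Phi_xy$, that is, $T_-(e^{-\Phi}y)=0$.
Hence $e^{-\Phi}y-\frac12\in\cS$ is annihilated by $L_-$, and
$y=\frac12e^\Phi$. This result, and the one obtained by replacing $F$ with
$-F$, read
\begin{align*}
b(\beta)-b(-\beta-\epsilon F)&=\gamma+\tfrac12\epsilon(e^\Phi-1),\\
b(-\beta)-b(\beta+\epsilon F)&=-\gamma+\tfrac12\epsilon(e^{-\Phi}-1).
\end{align*}
Their difference is \eqref{var}.

\emph{Step 4: the time evolution.} The even derivation $\epsilon D_t$
commutes with $D$ and with translations in $x$. This fact, and \eqref{var}
with $-\mu\epsilon$ in place of $\epsilon$, give
\[
\gamma(\beta+\epsilon D_tDF)=D\Phi+\epsilon D_tD\Phi,\qquad
\gamma(\beta-\mu\epsilon F)=D\Phi-\mu\epsilon\sinh\Phi.
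\]
By Step 2 over $\Lambda[\epsilon]$, the map $\gamma$ is injective. So
$D_tDF=-\mu F$ if and only if $D_tD\Phi=-\mu\sinh\Phi$. Since $D_tD=-DD_t$,
the theorem follows.
\end{proof}

\noindent\emph{Remarks}
\begin{enumerate}
\item If $F^\circ$ is purely imaginary, then $H_{F_x^\circ}$ is skew-adjoint
and the condition on $\tau[\pm DF]^\circ$ holds automatically. Every such
decaying solution of the linear equation gives a smooth solution of
$DD_t\varphi=\mu\sin\varphi$ with real body.
\item Propositions \ref{p:bin} and \ref{p:red} hold on any seed, but
completeness is proved only in $\cS$. Periodic solutions, for example, are
not covered. We also do not characterize the data whose solutions decay at
$-\infty$ as well.
\end{enumerate}

\subsection{Supersolitons and Superkinks}

Let $\kappa_1,\dots,\kappa_N$ be distinct complex numbers with positive real
parts, let $c_i$ be even constants, and let $\zeta_i$ be odd constants. For
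the Mathieu equation put
\[
E_i:=c_i\exp\big(-2\kappa_i(x+\kappa_i^2t+\vartheta\zeta_i)\big),\qquad
\chi_i:=\vartheta+\zeta_i.
\]
For equation \eqref{sg} put
\begin{gather*}
E_i:=c_i\exp\Big(-2\kappa_ix+\frac{\mu^2t}{2\kappa_i}
-(2\kappa_i\vartheta-\mu\vartheta_t)\zeta_i-\mu\vartheta\vartheta_t\Big),\\
\chi_i:=\vartheta+\frac{\mu\vartheta_t}{2\kappa_i}+\zeta_i.
\end{gather*}
In both cases $DE_i=-2\kappa_i\chi_iE_i$, and in the second
$D_tE_i=\mu\chi_iE_i$. So $F:=-\sum_iE_i$ and $\beta:=DF$ solve the relevant
linear equation. Write $a_{ij}:=(\kappa_i+\kappa_j)/(\kappa_i-\kappa_j)$.

\begin{pro}
For these data,
\begin{align*}
\tau[\beta]&=\det\Big(\delta_{ij}+2\kappa_iE_i\,
\frac{1-\kappa_i\chi_i\chi_j}{\kappa_i+\kappa_j}\Big)_{i,j=1}^N\\
&=\sum_{J\subseteq\{1,\dots,N\}}\ \prod_{i\in J}E_i
\prod_{\substack{i,j\in J\\ i<j}}a_{ij}^{-2}
\Big(1+\frac{4\kappa_i\kappa_j\,\chi_i\chi_j}{\kappa_i-\kappa_j}
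\prod_{l\in J\setminus\{i,j\}}a_{il}a_{jl}\Big),
\end{align*}
and $\tau[-\beta]$ is obtained by changing the sign of every $E_i$.
\end{pro}

\begin{proof}
The kernel \eqref{H} is
\[
\bH(s,r)=\sum_ie^{-\kappa_is}\begin{pmatrix}\chi_i\\1\end{pmatrix}
2\kappa_iE_i\,(-\kappa_i\chi_i,\;1)\,e^{-\kappa_ir}.
\]
It factors through a space of dimension $0|N$. Exchanging the two factors in
the superdeterminant gives the first formula.

Expand this determinant in principal minors. With indices in $J$, put
$C_{ij}=1/(\kappa_i+\kappa_j)$, $K=\diag(\kappa_i)$ and
$\Delta=\diag(2\kappa_i\prod_{l\ne i}a_{il})$. Cauchy's formulae give
$\det(2KC)=\prod_{i<j}a_{ij}^{-2}$ and $C^{-1}=\Delta C\Delta$. With
$X=\Delta\diag(\chi_i)$, the minor is therefore
\[
\prod_iE_i\,\prod_{i<j}a_{ij}^{-2}\,
\exp\Big(-\sum_{n\ge1}\frac1n\tr(CKXCX)^n\Big).
\]
The term $n=1$ in the exponent is
\[
-\sum_{i<j}\frac{(\kappa_i-\kappa_j)\Delta_i\Delta_j}{(\kappa_i+\kappa_j)^2}
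\chi_i\chi_j,
\]
and its exponential is the stated product. For $n\ge2$, the coefficient of
$X_1\cdots X_{2n}$ in the trace is the antisymmetrization of
\[
\frac{\kappa_1\kappa_3\cdots\kappa_{2n-1}}
{(\kappa_1+\kappa_2)(\kappa_2+\kappa_3)\cdots(\kappa_{2n}+\kappa_1)},
\]
and similarly for any other $2n$ indices. Multiplied by
$\prod_{i<j\le2n}(\kappa_i+\kappa_j)$, it becomes an antisymmetric polynomial
whose degree is $n$ less than that of the Vandermonde determinant. Hence it
vanishes.
\end{proof}

For $\kappa_i>0$ and $c_i^\circ>0$, Theorem~\ref{t:mathieu} gives a
supersoliton with $N$ independent odd parameters, whose KdV field
$(D\alpha)^\circ$ is the usual $N$-soliton. The sum reproduces the fermionic
dressing factors found by Hirota's method in \cite{crg}; see \cite{dj} for
$N=2,3$. For $\kappa_i>0$, real $\mu^2$ and nonzero imaginary $c_i^\circ$,
the same determinant gives, by Theorem~\ref{t:sg}, a smooth $N$-superkink.

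\end{document}
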